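\documentclass[12pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathtt Q}
\newcommand{\G}{\mathtt G}
\newcommand{\one}{\mathbf 1}
\newcommand{\done}{\hfill\rule{.1in}{.1in}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\LARGE The Structure of Gross Substitutes

\medskip
in Equilibrium Problems}

\bigskip\bigskip

Claude. Autonomous unpublished manuscript

\bigskip\bigskip
\end{center}

\noindent{\bf Abstract.~~}
We describe the correspondences that satisfy the unified gross substitutes condition of Galichon, Samuelson and Vernet, and we determine which of them are equilibrium flow problems. Under standard regularity conditions, every correspondence with unified gross substitutes and constant aggregate output is a limit of supply correspondences of a single firm that selects a most profitable basis of a matroid of contracts and pays proportional taxes. The taxes can be dropped exactly when the correspondence is a subdifferential. Such a correspondence is a limit of equilibrium flow problems, or equivalently of two-sided matching markets, if and only if it obeys one linear {\em law of supply} for each submodular function on a set of observations. The empirical content of unified gross substitutes itself consists of the laws indexed by cut functions. Flow problems approximate every system of substitutes if and only if there are at most three goods.

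\thispagestyle{empty}
\clearpage
{\footnotesize\tableofcontents}
\thispagestyle{empty}
\clearpage
\setcounter{page}{1}

\section{Introduction}

This paper gives a constructive description of gross substitutes for equilibrium problems. Galichon, Samuelson and Vernet \cite{GSV}, abbreviated as GSV, extend weak gross substitutes from functions to correspondences. They call the extension {\em unified gross substitutes} and show that, together with a mild second condition, it makes equilibrium prices increase with quantities. Their main examples come from profit maximization and from an {\em equilibrium flow problem} that nests matching and hedonic pricing, and they suggest that many other models can be cast as flows. This leaves two questions. What does a general correspondence with unified gross substitutes look like? Which of these correspondences are flows?

The first question has a long history in the special case of quasilinear preferences over indivisible goods. Hatfield and Milgrom \cite{HM} asked whether assignment problems generate all gross substitutes valuations. Ostrovsky and Paes Leme \cite{OPL} showed that they do not, and conjectured that weighted matroids do. Husi\'c, Loho, Smith and V\'egh \cite{HLSV} refuted that conjecture. The class studied by GSV is much larger than the one in this literature, since its members need not solve any optimization problem.

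We show that matroids nevertheless generate this larger class, once contracts may be small and may be taxed. Every regular correspondence with unified gross substitutes and constant aggregate output is a limit of supply correspondences of one firm that runs the greedy algorithm on after-tax profits (Theorem \ref{thm:greedy}). For strict substitutes with rational values on a finite grid of prices, the representation is exact. Taxes are needed only when the correspondence is not a subdifferential (Theorem \ref{thm:untaxed}). In particular, weighted matroids do generate all gross substitutes valuations in the limit.

We answer the second question with a family of inequalities, which play for flows the role that cyclical monotonicity plays for profit maximization. Each submodular function on a set of observations defines a {\em law of supply}. Data come from an equilibrium flow problem, possibly with unobserved nodes, if and only if they obey all of these laws. In that case they also come from a two-sided matching market with affine utilities (Theorem \ref{thm:flows}). Unified gross substitutes imposes precisely the laws defined by cut functions (Theorem \ref{thm:cuts}).

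These results are linked by a symmetry between goods and observations (Theorem \ref{thm:reciprocity}), which lets us locate the boundary between the two classes. With at most three goods, every system of substitutes is a limit of matching markets. With four goods there is a system that no sequence of flow problems approaches, whatever the networks and however nonlinear the frictions (Theorem \ref{thm:three}).

\section{Theory}

The goods are $z\in[N]=\{1,\ldots,N\}$. For a vector $q$ and a set $S$ of coordinates, we write $q(S)=\sum_{z\in S}q_z$. The vector $q\in\R^N$ is {\em balanced} if $q([N])=0$, and a function is balanced if its values are. A {\em grid} is a product of $N$ nonempty finite subsets of $\R$. A function $F$ from a product set into $\R^N$ satisfies {\em weak} ({\em strict}) {\em gross substitutes} if $F_z$ is nonincreasing (strictly decreasing) in $p_y$ for all $y\ne z$. We follow GSV in using the signs appropriate to supply.

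\subsection{Substitutes Systems}

\subsubsection{Definitions}

\begin{definition}[{\bf Substitutes System}]\label{def:system}
A correspondence $\Q:\R^N\rightrightarrows\R^N$ satisfies {\em unified gross substitutes} if for all $q\in\Q(p)$ and $q'\in\Q(p')$ there are $q^\wedge\in\Q(p\wedge p')$ and $q^\vee\in\Q(p\vee p')$ with
\begin{eqnarray}
p_z\le p'_z&\implies&q_z\le q^\wedge_z\text{ and }q^\vee_z\le q'_z,\label{ugs1}\\
p_z>p'_z&\implies&q'_z\le q^\wedge_z\text{ and }q^\vee_z\le q_z.\label{ugs2}
\end{eqnarray}
It is a {\em substitutes system} if, in addition, it is upper hemicontinuous and its values are nonempty compact convex sets of balanced vectors.
\end{definition}

Balance is GSV's constant aggregate output. It implies their nonreversingness condition, so a substitutes system is an M0-correspondence in their terminology. Balance costs nothing when total output is nondecreasing in prices, since we can then append an outside good whose quantity is minus the total and whose price is ignored. A continuous function is a substitutes system exactly when it is balanced and satisfies weak gross substitutes \cite[Property 1]{GSV}.

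\begin{definition}[{\bf Limit}]\label{def:limit}
A correspondence $\Q$ is the {\em limit} of nonempty-valued correspondences $\Q_n:\R^N\rightrightarrows\R^N$ if the distance from $q_n$ to $\Q(p)$ tends to zero whenever $p_n\to p$ and $q_n\in\Q_n(p_n)$.
\end{definition}

\noindent When $\Q$ is a continuous function, this is uniform convergence on compact sets. For any substitutes system $\Q$, it ensures that limits of equilibrium prices of the $\Q_n$ are equilibrium prices of $\Q$.

\subsubsection{Properties}

\begin{property}\label{pty:pair}
{\bf The goods whose prices rise gain supply in total.} Let $\Q$ be a substitutes system, $q\in\Q(p)$, $q'\in\Q(p')$ and $S=\{z:p_z>p'_z\}$. Then
\begin{equation}\label{pair}
q(S)\ge q'(S).
\end{equation}
Indeed, \eqref{ugs1}--\eqref{ugs2} give $0=q^\wedge([N])\ge q([N]\setminus S)+q'(S)=q'(S)-q(S)$. For a balanced function $F$ with weak gross substitutes, the same computation with $q^\wedge=F(p\wedge p')$ gives \eqref{pair} for {\em every} $S$ such that $p\ge p'$ on $S$ and $p\le p'$ off $S$.%
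\footnote{This is a form of the link between order preservation and $\ell^1$ contraction studied by Crandall and Tartar \cite{CT}.}
\done
\end{property}

The next lemma, proved in Appendix \ref{app:regular}, reduces questions about correspondences to questions about functions. Its first two parts also show that a sequence has at most one substitutes system as a limit.

\begin{lemma}\label{lem:regular}
Let $\Q$ be a substitutes system.

(i) There is a countable dense product set on which $\Q$ is point-valued and satisfies weak gross substitutes.

(ii) If $D\subseteq\R^N$ is dense and $F(d)\in\Q(d)$ for $d\in D$, then $\Q(p)$ is the convex hull of the cluster points of $F(d)$ as $d\to p$.

(iii) Let $D$ and $F$ be as in (ii). Let the values of $\Q_n$ be nonempty sets of balanced vectors, and let $\Q_n$ satisfy \eqref{pair} whenever $p$ and $p'$ differ in every coordinate. If for each $d\in D$ there are $q_n(d)\in\Q_n(d)$ converging to $F(d)$, then $\Q$ is the limit of the $\Q_n$.
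\end{lemma}

\subsection{Greedy Correspondences}

\subsubsection{Definition}

Consider a firm with a finite set $E$ of contracts, partitioned into sets $E_1,\ldots,E_N$. A contract $e\in E_z$ supplies $\kappa>0$ units of good $z$ and pays the firm
\[
w_e(p)=a_ep_z+b_e,\qquad a_e>0.
\]
The feasible sets of contracts are the bases of a matroid on $E$ (see Oxley \cite{Oxley}), and the firm chooses a basis with the largest total payoff. After multiplying all payoffs by a constant we have $a_e\le\kappa$, so we can read $1-a_e/\kappa$ as a tax rate on the revenue of contract $e$, and $-b_e$ as its cost. We measure supply net of a fixed vector $\bar q$, where $\bar q([N])$ is $\kappa$ times the rank of the matroid.

\begin{definition}[{\bf Greedy Correspondence}]
The {\em greedy correspondence} of this firm is
\[
\G(p)=\mathrm{conv}\left\{\big(\kappa|B\cap E_z|-\bar q_z\big)_{z\in[N]}:B\text{ is an optimal basis at }p\right\}.
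\]
It is {\em untaxed} if all the $a_e$ are equal.
\end{definition}

\subsubsection{Properties}

We use two standard facts about a matroid with rank function $r$. An optimal basis $B$ has $|B\cap A|=r(A)$ for every upper level set $A$ of the payoffs. If the payoffs are distinct, the optimal basis consists of the contracts that are not spanned by those with higher payoffs.

\begin{property}\label{pty:greedy}
{\bf Greedy correspondences are substitutes systems.} Only \eqref{ugs1}--\eqref{ugs2} need an argument.%
\footnote{The counterpart for choice functions is well known; see Fleiner \cite{Fleiner}.}
Let $B$ and $B'$ be optimal at $p$ and $p'$. For small $\varepsilon>0$, let $w$ and $w'$ be much smaller generic perturbations of $w(p)+\varepsilon^2\one_B$ and $w(p')+\varepsilon\one_E+\varepsilon^2\one_{B'}$. Their optimal bases are $B$ and $B'$. The optimal bases $B^\wedge$ and $B^\vee$ of $w\wedge w'$ and $w\vee w'$ are optimal at $p\wedge p'$ and $p\vee p'$.

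If $e\in E_z$ and $p_z\le p'_z$, then $w_e<w'_e$. Passing from $w$ to $w\wedge w'$ leaves the payoff of $e$ fixed and weakly lowers the others, so $e\in B$ implies $e\in B^\wedge$. Passing from $w'$ to $w\vee w'$ leaves it fixed and weakly raises the others, so $e\in B^\vee$ implies $e\in B'$. This gives \eqref{ugs1}, and \eqref{ugs2} is symmetric. For convex combinations, we average over independent draws of $B$ and $B'$.\done
\end{property}

We build matroids with the following version of the constructions of Edmonds \cite{Edmonds} and Helgason \cite{Helgason}.

\begin{lemma}\label{lem:matroid}
Let $H$ be a rational-valued submodular function on a finite product $\prod_c\{0,\ldots,K_c\}$. There are numbers $\rho>0$ and $C$ and a matroid, whose ground set is partitioned into blocks $(c,k)$ with $1\le k\le K_c$, such that for every $x$ the union of the blocks with $k\le x_c$ has rank
\[
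\tilde H(x)=\frac{H(x)-H(0)}{\rho}+C\sum_cx_c.
\]
\end{lemma}

\paragraph{Proof}
Choose $\rho$ and $C$ so that $\tilde H$ is integer-valued and nondecreasing, and put more than $\max\tilde H$ elements in each block. For a set $J$ of elements, let $x_c(J)$ be the largest $k$ such that $J$ meets block $(c,k)$, or zero if there is none. Since $x(J\cup J')=x(J)\vee x(J')$ and $x(J\cap J')\le x(J)\wedge x(J')$, the function $h(J)=\tilde H(x(J))$ is nondecreasing and submodular, with $h(\emptyset)=0$. By Edmonds \cite{Edmonds},
\[
r(A)=\min_{J\subseteq A}\{h(J)+|A\setminus J|\}
\]
is then the rank function of a matroid. Let $A$ be a union of blocks and $J\subseteq A$. Either $J$ meets each of these blocks, and $h(J)=h(A)$, or it misses one, and $|A\setminus J|>h(A)$. Hence $r(A)=h(A)$.\done

\subsubsection{Representation Theorems}

\begin{theorem}\label{thm:greedy}
(i) Every substitutes system is a limit of greedy correspondences. Conversely, a continuous function that is such a limit is a substitutes system.

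(ii) If $F$ is a balanced rational-valued function on a grid and satisfies strict gross substitutes, then some greedy correspondence has $\G(p)=\{F(p)\}$ at every point of the grid.
\end{theorem}

The firm will have two kinds of contracts. Threshold contracts record where the prices lie in the grid. Standby contracts are taxed so heavily that their payoffs barely move, and the number of them that the firm can sign depends on this record in a way that reproduces $F$. Making the constraint a matroid distorts supply. The key point is that we can repeat the standby contracts many times without increasing the distortion.

\paragraph{Proof}
We begin with (ii). Write the grid as $\prod_z\{t_{z,0}<\cdots<t_{z,K_z}\}$, and identify a grid point $p$ with its index vector $x\in\prod_z\{0,\ldots,K_z\}$.

\medskip\noindent[{\sc Step} 1] {\em Thresholds.} Choose $\theta_{z,k}\in(t_{z,k-1},t_{z,k})$ so that at each grid point the numbers $p_z-\theta_{z,k}$ are distinct. List the pairs $(z,k)$ in decreasing order of these numbers, and take a unit step in direction $z$ when $(z,k)$ comes up. This traces a path from $0$ to $K=(K_1,\ldots,K_N)$, and the path is at $x$ when the numbers change sign. Let
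\[
V(x)=-\sum_{y<z}x_yx_z.
\]
Let $W_z(x)$ be the sum of the increments of $V$ over the steps of this path in direction $z$, less $V(K)/N$. The function $W$ is rational-valued and balanced.

\medskip\noindent[{\sc Step} 2] {\em A submodular function.} Fix an integer $A\ge1+\max_{z,x}|F_z(x)|$ and let $M=4NA$. Because $F$ satisfies strict gross substitutes, we can choose an integer $m$ so large that
\[
\tilde F=F-\frac MmW
\]
satisfies weak gross substitutes and $|\tilde F_z|\le A$. The functions $T_z(x)=2Ax_z-\tilde F_z(x)$ are then nondecreasing in every coordinate, and
\begin{equation}\label{cycle}
\sum_zT_z(x)=2A\sum_zx_z.
\end{equation}
Let $z(1),\ldots,z(mN)$ cycle $m$ times through the goods, and define
\[
H(x,j)=MV(x)-\sum_{i=1}^jT_{z(i)}(x),\qquad 0\le j\le mN.
\]
The cross differences of $H$ in $x_y$ and $j$ are nonpositive, since each $T_z$ is nondecreasing. For the cross differences in $x_y$ and $x_z$ with $y\ne z$, the term $MV$ contributes $-M$. By \eqref{cycle}, complete cycles in the sum contribute nothing. The incomplete cycle has fewer than $N$ terms, each contributing at most $4A$. Hence $H$ is submodular.

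\medskip\noindent[{\sc Step} 3] {\em The firm.} Apply Lemma \ref{lem:matroid} to $H$. The elements of block $(z,k)$ are the threshold contracts. They supply good $z$ and pay $p_z-\theta_{z,k}$. The elements of the $j$th block of the last coordinate are the standby contracts. They supply good $z(j)$ and pay $\eta^2p_{z(j)}-\eta j$.

For small $\eta>0$, at each grid point the standby payoffs decrease strictly in $j$ and lie between the negative and the positive threshold payoffs. Ranking the blocks by payoff therefore follows the path of Step 1 from $(0,0)$ to $(x,0)$, moves to $(x,mN)$, and resumes that path to $(K,mN)$. Every optimal basis takes from each block the corresponding increment of the rank. By \eqref{cycle}, $H(x',mN)=MV(x')-2Am\sum_zx'_z$ for all $x'$. The increments of $H$ over the blocks that supply good $z$ thus add up to
\begin{eqnarray*}
&&M\Big(W_z(x)+\frac{V(K)}N\Big)-mT_z(x)-2Am(K_z-x_z)\\
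&=&mF_z(x)+\frac{MV(K)}N-2AmK_z.
\end{eqnarray*}
So every optimal basis has $|B\cap E_z|=(m/\rho)F_z(x)+c_z$, where $c_z$ does not depend on $x$. Setting $\kappa=\rho/m$ and $\bar q_z=\kappa c_z$ proves (ii).

\medskip
For (i), let $F$ be the restriction of $\Q$ to the product set in Lemma \ref{lem:regular}(i), and exhaust that set by increasing grids $\Gamma_n$. Adding a small positive multiple of $Np_z-p([N])$ to each $F_z$ makes the substitution strict. Hence there is a balanced rational-valued function on $\Gamma_n$ that satisfies strict gross substitutes and is within $1/n$ of $F$. Part (ii) represents it by a greedy correspondence $\G_n$. By Properties \ref{pty:pair} and \ref{pty:greedy} and Lemma \ref{lem:regular}(iii), $\Q$ is the limit of the $\G_n$.

Conversely, a continuous limit $F$ of greedy correspondences inherits balance and \eqref{pair}. Taking $S=[N]\setminus\{z\}$ shows that $F_z$ weakly falls when $p_z$ is fixed and all other prices rise strictly. Continuity then gives weak gross substitutes.\done

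\bigskip

The next result, proved in Appendix \ref{app:untaxed}, identifies the role of the taxes.

\begin{theorem}\label{thm:untaxed}
A substitutes system is a limit of untaxed greedy correspondences if and only if it is the subdifferential of a convex function.
\end{theorem}

\begin{remark}[Contracts of different sizes]\label{rem:sizes}
In Theorem \ref{thm:greedy}(ii), balance serves only to make all contracts equally large. Suppose each contract has its own size $\kappa_e\ge0$, contracts of size zero may have constant payoffs, and $\bar q$ is unrestricted. The argument of Property \ref{pty:greedy} still gives unified gross substitutes. Now every rational-valued $F$ with strict gross substitutes on a grid is represented exactly. To see this, take a large integer $L$ and apply Theorem \ref{thm:greedy}(ii) to the quantities $F_z+Lx_z$, balanced by an outside good with a single price. Give the contracts for the outside good size zero. Then, for each $(z,k)$, add a separate choice between two contracts for good $z$, with sizes $L$ and $0$ and payoffs $p_z-\theta_{z,k}$ and $2(p_z-\theta_{z,k})$. These choices supply $L(K_z-x_z)$ in total, which cancels $Lx_z$ up to a constant.\done
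\end{remark}

\subsection{Laws of Supply}

\subsubsection{Definitions}

A {\em sample} is a finite family $(p^\omega,q^\omega)_{\omega\in\Omega}$ of price vectors and balanced quantity vectors in which no good has the same price in two observations. We write $p_z=(p_z^\omega)_{\omega\in\Omega}$ and $q_z=(q_z^\omega)_{\omega\in\Omega}$. A correspondence {\em generates} the sample if $q^\omega\in\Q(p^\omega)$ for all $\omega$.

A vector $x\in\R^\Omega$ with distinct entries ranks the observations. Its {\em top sets} are its upper level sets, including $\emptyset$ and $\Omega$. Let $g$ be a submodular function on the subsets of $\Omega$, always normalized by $g(\emptyset)=0$. Edmonds' greedy vector $\lambda^g(x)\in\R^\Omega$ is given by
\[
\lambda^g_\omega(x)=g(\{\omega':x_{\omega'}\ge x_\omega\})-g(\{\omega':x_{\omega'}>x_\omega\}).
\]
It is the only vector $\lambda$ with $\lambda(S)=g(S)$ for every top set $S$ of $x$.

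\begin{definition}[{\bf Law of Supply}]
A sample obeys the {\em $g$-law} if
\begin{equation}\label{law}
\sum_{z=1}^N\lambda^g(p_z)\cdot q_z\ge0.
\end{equation}
A correspondence obeys the $g$-law if every sample indexed by $\Omega$ that it generates does so.
\end{definition}

Suppose, for example, that $g$ is the rank function of a matroid on the observations. For each good we select the basis of observations in which that good is most expensive, and add up the quantities of the good in those observations. The law says that the grand total is nonnegative. With two observations and $g(S)=\min\{|S|,1\}$, this is \eqref{pair}. Because quantities are balanced, adding a modular function to $g$ does not change \eqref{law}.

\begin{property}\label{pty:dense}
{\bf Laws can be checked on a dense set, and they pass to limits.} Let $\Q$, $D$ and $F$ be as in Lemma \ref{lem:regular}(ii), and suppose all samples generated by $F$ obey the $g$-law. The left side of \eqref{law} is locally constant in prices and linear in quantities, so by that lemma $\Q$ obeys the $g$-law. Taking $D$ from Lemma \ref{lem:regular}(i), we see that a substitutes system obeys the $g$-law whenever it is a limit of correspondences that do.\done
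\end{property}

An equilibrium flow problem of GSV consists of a finite directed network with a continuous, strictly increasing connection function $G_{xy}$ on each arc $xy$. Prices $p$, exiting flows $q$ and arc flows $\mu\ge0$ form an equilibrium if
\begin{equation}\label{flow}
q_v=\sum_x\mu_{xv}-\sum_y\mu_{vy},\qquad p_x\ge G_{xy}(p_y)\text{ with equality if }\mu_{xy}>0,
\end{equation}
for all nodes $v$ and arcs $xy$. A model may become a flow problem only after auxiliary nodes are added, so we allow some nodes to be unobserved.

\begin{definition}[{\bf Reduced Flow Correspondence}]
Take an equilibrium flow problem whose nodes include $[N]$. Call the other nodes {\em latent}, and fix their exiting flows, with sum zero. The {\em reduced flow correspondence} assigns to $p\in\R^N$ the exiting flows on $[N]$ of all equilibria with prices $p$ on $[N]$ and the fixed exiting flows elsewhere.
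\end{definition}

A {\em two-option market} is the following special case. There are finitely many types of workers. Each type has a given mass and two acceptable employers, and its utility at either one is a strictly increasing affine function of that employer's wage. The employers are $[N]$ and finitely many latent ones, and employer $x$ has $\bar q_x\ge0$ posts. Each worker applies to a preferred employer, and latent wages adjust so that latent posts are filled exactly. For $z\in[N]$, the price $p_z$ is the wage and $q_z$ is the excess of applicants over posts.

To write this market as \eqref{flow}, we make each worker type a latent source, with arcs to its two employers and its utilities as connection functions. Each latent employer $x$ has exiting flow $\bar q_x$. Each $z\in[N]$ has an arc, with the identity as connection function, to its own latent node with exiting flow $\bar q_z$.

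\subsubsection{Characterization Theorems}

\begin{theorem}\label{thm:flows}
For a sample, the following conditions are equivalent:

(i) it is generated by a reduced flow correspondence;

(ii) it obeys the $g$-law for every submodular $g$;

(iii) it is generated by a two-option market that has an equilibrium at every $p\in\R^N$.
\end{theorem}

\paragraph{Proof} It is clear that (iii) implies (i).

\underline{(i) implies (ii)}: Extend each observation to an equilibrium of the whole network. At each node $x$, rank the observations by $p_x$, breaking ties with one fixed order on $\Omega$, and let $\lambda_x$ be the greedy vector of this ranking. Suppose that $\mu^\omega_{xy}>0$ and that $\omega'$ ranks above $\omega$ at $y$. Then
\[
p_x^{\omega'}\ge G_{xy}(p_y^{\omega'})\ge G_{xy}(p_y^\omega)=p_x^\omega.
\]
Either the second inequality is strict or $\omega'$ wins ties against $\omega$. In both cases $\omega'$ ranks above $\omega$ at $x$. Submodularity thus gives $\lambda_{y,\omega}\ge\lambda_{x,\omega}$. Summing over all nodes $v$,
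\[
\sum_v\lambda_v\cdot q_v=\sum_\omega\sum_{xy}\mu^\omega_{xy}(\lambda_{y,\omega}-\lambda_{x,\omega})\ge0.
\]
The latent nodes contribute $g(\Omega)$ times the sum of their exiting flows, which is zero. This is \eqref{law}.

\underline{(ii) implies (iii)}: Introduce a latent employer $\sigma$ for each ranking of $\Omega$. Give it a vector of wages $p_\sigma\in\R^\Omega$ with that ranking, and set $q_\sigma=0$. Let $Y$ be the set of all employers. We claim that, as an array indexed by $Y\times\Omega$,
\begin{equation}\label{cone}
q=\sum_{x,y,S}n_{xyS}\,(\one_x-\one_y)\otimes\one_S\qquad\text{for some }n_{xyS}\ge0,
\end{equation}
where $x\ne y$ are employers and $S$ is a top set of $p_x$.

If not, Farkas' lemma gives vectors $\lambda_x\in\R^\Omega$ with $\sum_{z\in[N]}\lambda_z\cdot q_z<0$ and with $\lambda_x(S)\ge\lambda_y(S)$ whenever $S$ is a top set of $p_x$. Let $g(S)=\max_{y\in Y}\lambda_y(S)$, so that $g(S)=\lambda_x(S)$ for every top set $S$ of $p_x$. For any $S$ and $S'$, some latent employer $\sigma$ has both $S\cap S'$ and $S\cup S'$ as top sets, and then
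\[
g(S\cap S')+g(S\cup S')=\lambda_\sigma(S)+\lambda_\sigma(S')\le g(S)+g(S').
\]
So $g$ is submodular and $\lambda_z=\lambda^g(p_z)$, contradicting (ii).

For each term of \eqref{cone}, create a mass $n_{xyS}$ of workers with utility $p_x-\theta$ at $x$ and $\eta p_y$ at $y$. Here $\theta$ strictly separates the wages of $x$ in $S$ from those outside $S$, and $\eta>0$ is small. In observation $\omega$, these workers choose $x$ if $\omega\in S$ and $y$ otherwise. Employer $v$ therefore has $q_v^\omega+\bar q_v$ applicants, where $\bar q_v=\sum_{x,S}n_{xvS}$. With these numbers of posts, the market generates the sample.

It remains to secure existence at all prices. Let $C$ exceed the total mass of workers, and let $L$ exceed every $|p_\sigma^\omega-p_1^\omega|$. For each $\sigma$, add two types of mass $C$ with utility $p_1$ at employer $1$ and utilities $p_\sigma+L$ and $p_\sigma-L$ at $\sigma$, and add $C$ posts at each of $\sigma$ and $1$. The sample is still generated. Fix any $p\in\R^N$ and consider the box of latent wages $\pi$ with $|\pi_\sigma-p_1|\le2L$. The vectors $s$ of excess applicants at the latent employers form an upper hemicontinuous correspondence $\mathtt S(\pi)$ with nonempty compact convex values. We have $s_\sigma>0$ if $\pi_\sigma=p_1+2L$ and $s_\sigma<0$ if $\pi_\sigma=p_1-2L$. Kakutani's theorem gives a pair $(\pi,s)$ such that $s\in\mathtt S(\pi)$ and $\pi$ is the projection of $\pi-s$ on the box. The boundary signs force $s=0$.\done

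\begin{corollary}\label{cor:flows}
For a substitutes system $\Q$, the following conditions are equivalent: (i) $\Q$ is a limit of reduced flow correspondences; (ii) $\Q$ obeys the $g$-law for every submodular $g$ on every finite set; (iii) $\Q$ is a limit of two-option markets.
\end{corollary}

\paragraph{Proof}
Theorem \ref{thm:flows} and Property \ref{pty:dense} show that (i) implies (ii), and (iii) implies (i) by definition. Assume (ii). Choose a dense sequence $d^1,d^2,\ldots$ in which no good has the same price twice, and choose $F(d^i)\in\Q(d^i)$. By Theorem \ref{thm:flows}, a nonempty-valued two-option market $\Q_n$ generates the first $n$ observations. It obeys the two-observation law \eqref{pair}, so Lemma \ref{lem:regular}(iii) gives (iii).\done

\bigskip

Substitutes systems obey a subfamily of these laws. Given a finite set $V\supseteq\Omega$ and capacities $c_{uv}\ge0$, let $\cut(X)=\sum_{u\in X,\,v\notin X}c_{uv}$. A {\em cut function} on $\Omega$ is a function of the form
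\[
g(S)=\min\{\cut(X):X\subseteq V,\ X\cap\Omega=S\}.
\]
Cut functions are submodular, being partial minima of submodular functions. Appendix \ref{app:cuts} proves:

\begin{theorem}\label{thm:cuts}
A sample is generated by a substitutes system if and only if it obeys the $g$-law for every cut function $g$. The system can then be taken to be a continuous function.
\end{theorem}

\noindent Networks and matroids thus exchange roles between the two classes:
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
 & approximated by & tested by\\
\hline\hline
Substitutes systems & matroids of contracts & cut functions of networks\\
\hline
Equilibrium flows & networks of workers & all submodular functions\\
\hline
\end{tabular}
\end{center}

\subsection{Substitutes and Flows Compared}

A submodular function can serve as a technology as well as a test. Let $h$ be submodular on the subsets of $[N]$, with $h([N])=0$, and define
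\[
\Q_h(p)=\arg\max\{p\cdot q:q([N])=0,\ q(S)\le h(S)\text{ for all }S\}.
\]
By Edmonds \cite{Edmonds}, $\Q_h(p)=\{\lambda^h(p)\}$ when the entries of $p$ are distinct, and the value of this problem is $\int h(\{z:p_z\ge t\})\,dt$. This value is convex and submodular in $p$, so its subdifferential $\Q_h$ is a substitutes system \cite[Theorem 3]{GSV}.

\begin{theorem}\label{thm:reciprocity}
The following conditions are equivalent:

(i) $\Q_h$ is a limit of reduced flow correspondences;

(ii) every substitutes system, with any number of goods, obeys the $h$-law;

(iii) $h$ is the sum of a cut function and a modular function.
\end{theorem}

\paragraph{Proof}
\underline{(i) implies (ii)}: By Theorem \ref{thm:greedy} and Property \ref{pty:dense}, it suffices to consider a greedy correspondence. Let its matroid have rank function $r$, and let contract $e$ supply good $y(e)$. Take a sample whose {\em observations} are indexed by $z\in[N]$, and let $\pi_y\in\R^N$ list the prices of good $y$. By linearity, we may assume that observation $z$ comes from a single optimal basis $B_z$.

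Consider the matrix with columns $w^e=a_e\pi_{y(e)}+b_e\one\in\R^N$ for $e\in E$. Perturb it slightly so that each row $z$ has distinct entries and optimal basis $B_z$. Column $w^e$ still has the ranking of $\pi_{y(e)}$. Hence $(w^e,\lambda^h(\pi_{y(e)}))_{e\in E}$ is a sample generated by $\Q_h$. By Corollary \ref{cor:flows} it obeys the $r$-law, which reads
\[
\sum_{z\in[N]}\sum_{e\in B_z}\lambda^h_z(\pi_{y(e)})\ge0.
\]
After multiplication by $\kappa$, this is the $h$-law for the original sample, since each constant $\bar q_y$ is multiplied by $h([N])=0$.

\underline{(ii) implies (i)}: Let $g$ be submodular on the subsets of $\Omega$. Subtracting a modular function, assume $g(\Omega)=0$. For an $[N]\times\Omega$ matrix $P$ with distinct entries, the number
\[
\sum_{z,\omega}\lambda^g_\omega(P_{z\cdot})\,\lambda^h_z(P_{\cdot\omega})
\]
is the left side of both the $h$-law for $\Q_g$ and the $g$-law for $\Q_h$. It is nonnegative by (ii). Apply Property \ref{pty:dense} to a dense set in which all coordinates of all points are distinct, and then apply Corollary \ref{cor:flows}.

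\underline{(ii) is equivalent to (iii)}: Theorem \ref{thm:cuts} shows that (iii) implies (ii). For the converse, take observations indexed by $[N]$ and one good $y$ for each ranking of $[N]$, with prices $\pi_y$ having that ranking. By (ii), Lemma \ref{lem:dual} in Appendix \ref{app:cuts} applies to the vectors $\lambda^h(\pi_y)$. It gives a cut function $g$ and a vector $\ell$ with $\lambda^h(\pi_y)=\ell+\lambda^g(\pi_y)$ for all $y$. Every set $S$ is a top set of some ranking, so $h(S)=\ell(S)+g(S)$.\done

\begin{theorem}\label{thm:three}
If $N\le3$, every substitutes system is a limit of two-option markets. If $N\ge4$, there is a substitutes system, which is moreover a subdifferential, that is not a limit of reduced flow correspondences.
\end{theorem}

The first statement rests on the following lemma, proved in Appendix \ref{app:chains}.

\begin{lemma}\label{lem:chains}
Let $g$ be nondecreasing and submodular on the subsets of $\Omega$, let $o\notin\Omega$, and fix three rankings of $\Omega$. There is a cut function $\gamma$ on $\Omega\cup\{o\}$ that agrees with $g$ on all top sets of the three rankings.
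\end{lemma}

\paragraph{Proof of Theorem \ref{thm:three}}
Let $N\le3$, and take a sample generated by a substitutes system $\Q$ and a submodular function $g$. Adding a modular function, we may assume that $g$ is nondecreasing. Apply Lemma \ref{lem:chains} to the rankings of the goods, repeating one if $N<3$. Add an observation $o$ from $\Q$ in which each price is lower than in the sample. By Theorem \ref{thm:cuts}, the enlarged sample obeys the $\gamma$-law. This law has the same coefficients on $\Omega$ as the $g$-law. Observation $o$ has coefficient $-g(\Omega)$ for every good, so it contributes zero. Hence the $g$-law holds, and Corollary \ref{cor:flows} applies.

Now let $N\ge4$, and write $12$ for $\{1,2\}$, and so on. Appendix \ref{app:ingleton} shows that every cut function satisfies Ingleton's \cite{Ingleton} inequality
\begin{eqnarray}
&&g(12)+g(13)+g(14)+g(23)+g(24)\nonumber\\
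&\ge&g(1)+g(2)+g(34)+g(123)+g(124).\label{ingleton}
\end{eqnarray}
Modular functions satisfy it with equality. On subsets of $[4]$, let $r$ equal $0$ on the empty set, $2$ on singletons, $3$ on the five pairs other than $34$, and $4$ otherwise. This is the V\'amos polymatroid. Its increments from sets of sizes $0$, $1$, $2$ and $3$ lie in $\{2\}$, $\{1,2\}$, $\{0,1\}$ and $\{0\}$, so it is submodular. For $r$, the two sides of \eqref{ingleton} are $15$ and $16$. Thus $h(S)=r(S\cap[4])-|S\cap[4]|$ fails condition (iii) of Theorem \ref{thm:reciprocity}, and $\Q_h$ is the required system.\done

\section{Connections with Existing Theories}

\subsection{Hatfield and Milgrom's Assignment Valuations}

Hatfield and Milgrom \cite{HM} construct gross substitutes valuations from assignment problems with endowments, and Milgrom \cite{Milgrom} develops the related language of assignment messages. Ostrovsky and Paes Leme \cite{OPL} and Fichtl \cite{Fichtl} show that these two classes omit some substitutes valuations. Their results concern exact representation, with indivisible goods and transferable utility. Theorem \ref{thm:three} shows that a gap remains when all three restrictions are removed. Corollary \ref{cor:flows} describes precisely what can then be represented.

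\subsection{Ostrovsky and Paes Leme's Conjecture}

Tran \cite{Tran} and Balkanski and Paes Leme \cite{BPL} establish limits on particular ways of building valuations from matroids. Husi\'c, Loho, Smith and V\'egh \cite{HLSV} refute both the conjecture of Ostrovsky and Paes Leme and a version, allowing contractions, of Frank's proposal that every valuated matroid is induced from a matroid through a weighted bipartite graph. An untaxed greedy correspondence arises by exactly this kind of induction, if we take many copies of each good, join each copy of $z$ to the contracts in $E_z$, and rescale quantities. Theorem \ref{thm:untaxed} shows that the obstruction in \cite{HLSV} disappears in the limit.

Other general representations use different ingredients. The bidding language studied by Baldwin, Goldberg, Klemperer and Lock \cite{BGKL} represents quasilinear strong substitutes with bids that may be negative, so that a list of bids must be checked for validity. Yokote, Hafalir, Kojima and Yenmez \cite{YHKY} rationalize path-independent choice rules by ordinally concave utilities. In Theorem \ref{thm:greedy} the objective is linear, the constraint is a matroid, and every choice of the primitives yields substitutes.

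\subsection{Afriat's Theorem and Revealed Preference}

Theorems \ref{thm:flows} and \ref{thm:cuts} belong to the tradition of Afriat \cite{Afriat}. Echenique, Lee, Shum and Yenmez \cite{ELSY} characterize stable matchings from data on who matches with whom. Our data consist instead of prices and net quantities at some of the nodes, in several markets. Chambers, Echenique and Shmaya \cite{CES} give a test of gross substitutes for consumer demand with two goods. Theorem \ref{thm:cuts} allows any number of goods, but it tests substitution and balance alone, and does not impose utility maximization or nonnegative quantities.

\subsection{\v{Z}ivn\'y, Cohen and Jeavons' Theorem}

\v{Z}ivn\'y, Cohen and Jeavons \cite{ZCJ} show that some submodular functions of four variables cannot be expressed by minimum cuts with auxiliary variables. Appendix \ref{app:ingleton} uses their method. The device of introducing every possible auxiliary variable and then applying Farkas' lemma, which we use for Theorem \ref{thm:flows}, comes from the same literature (Cohen, Cooper and Jeavons \cite{CCJ}). That literature compares objective functions, and a flow problem with nonlinear connection functions has no objective function. Theorem \ref{thm:reciprocity} supplies the missing link.

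With three variables, every submodular function is expressible by cuts (Billionnet and Minoux \cite{BM}). This corresponds to the case $\Q=\Q_h$ of the first statement of Theorem \ref{thm:three}. The layered network behind the general case was suggested by the theory of relative positions of three flags in a vector space, for which see Billey and Vakil \cite{BV}.

\section{Applications}

\subsection{Connected Substitutes and Matching with Contracts}

Berry, Gandhi and Haile \cite{BGH} assume weak substitution among all goods, including an outside good. After a change of sign, any continuous demand function on $\R^N$ with this property is a substitutes system on $N+1$ goods. By Theorem \ref{thm:greedy}, it is approximated uniformly on compact sets by the choices of one optimizing agent who faces proportional wedges. Transaction taxes are a leading reason for going beyond transferable utility in trading networks (Fleiner, Jagadeesan, Jank\'o and Teytelboym \cite{FJJT}). Within the class of substitutes systems, they can reproduce every departure from it, up to an arbitrarily small error.

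Next, let $C$ be a choice function on subsets of $[N]$ that satisfies substitutability and the law of aggregate demand \cite{HM}. Identify a menu $A$ with $\one_A\in\{0,1\}^N$, and let $F(\one_A)=\one_{C(A)}$, balanced by an outside good with a single price. The two axioms say that $F$ satisfies weak gross substitutes. Theorem \ref{thm:greedy}(ii), applied to a small strict perturbation, gives a greedy correspondence that is arbitrarily close to $\one_{C(A)}$ at every menu $A$.

\subsection{Indivisible Goods}

For a valuation $v$ on the subsets of $[N]$, let
\[
\Phi(p_0,p)=\max_{S\subseteq[N]}\{v(S)+p(S)-|S|p_0\}.
\]
Then $\partial\Phi$ is the convexified demand at prices $p_0-p_z$, balanced by an outside good. If $v$ satisfies gross substitutes, it is M$^\natural$-concave (Fujishige and Yang \cite{FY}), and so $\Phi$ is submodular by the conjugacy theorem of Murota \cite[Chapter 8]{Murota}. Hence $\partial\Phi$ is a substitutes system \cite[Theorem 3]{GSV}, and Theorem \ref{thm:untaxed} gives:

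\begin{corollary}
For every gross substitutes valuation, the convexified demand $\partial\Phi$ is a limit of untaxed greedy correspondences.
\end{corollary}

\subsection{Matching and Hedonic Pricing}

GSV formulate matching with imperfectly transferable utility and hedonic pricing as equilibrium flow problems. Suppose we observe several such markets, with common preferences and different populations. The data must then obey every law \eqref{law}.%
\footnote{A normalized price is tied across observations. The proof of Theorem \ref{thm:flows} shows that the laws still hold if ties are broken by one order common to all goods.}
Theorem \ref{thm:flows} shows that there are no further restrictions once a fixed population of agents may be unobserved. Nonlinear utilities and chains of intermediaries then explain nothing that a two-option market cannot. We can also say how many markets are needed to distinguish these models from general substitutes.

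\begin{corollary}
Every sample of at most three observations from a substitutes system is generated by a two-option market. There is a sample of four observations from a substitutes system with six goods that no reduced flow correspondence generates.
\end{corollary}

\paragraph{Proof}
By Theorems \ref{thm:reciprocity} and \ref{thm:three}, every submodular function on at most three points is a cut function plus a modular function. Theorems \ref{thm:cuts} and \ref{thm:flows} then give the first claim. For the second, choose six goods whose rankings of $\Omega=[4]$ are $1234$, $1324$, $1423$, $2314$, $2413$ and $3412$, from the top down. Their top sets include all ten sets in \eqref{ingleton}. Suppose every sample from a substitutes system at these prices obeyed the law of the V\'amos function $r$. By Lemma \ref{lem:dual}, $r$ would agree on these ten sets with a cut function plus a modular function, contradicting \eqref{ingleton}.\done

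\section{Conclusion}

Under constant aggregate output and standard regularity conditions, unified gross substitutes has a single source up to approximation, namely a matroid of taxed contracts. Equilibrium flows approximate the part of this class that obeys all submodular laws of supply, and this is the whole class only when there are at most three goods.

These results have limits. The matroids and markets we construct are large, so they do not provide compact bidding languages or fast tests. For M0-correspondences whose total output can fall as prices rise, we have only the representation on grids in Remark \ref{rem:sizes}. We also do not know whether a subdifferential that is a limit of flow problems must be a limit of flow problems with transferable utility.

\appendix

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:regular}}\label{app:regular}

(i) The largest and smallest values of $q_z$ on $\Q(p)$ are semicontinuous, and hence Borel, functions of $p$. By \eqref{pair} with $S=\{z\}$, the intervals between them are ordered along each line parallel to the $z$th axis. They are therefore nondegenerate at only countably many points of the line. By Fubini's theorem, $\Q$ is point-valued almost everywhere. It follows that $\Q$ is point-valued throughout almost every translate of the set of rational vectors. If $p\ge p'$ lie in such a translate and $p_z=p'_z$, then \eqref{ugs1} gives $q_z\le q^\wedge_z=q'_z$.

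\medskip\noindent
(ii) Let $f_p(S)=\max_{q\in\Q(p)}q(S)$, and let
\[
\mathcal B(p)=\{q:q([N])=0,\ q(S)\le f_p(S)\text{ for all }S\}.
\]
Fix an ordering of the goods, say $1,\ldots,N$, and $\eta>0$. Put $u^0=p$ and $u^j=u^{j-1}+\varepsilon_j\one_j$ with $0<\varepsilon_j<\eta$. By \eqref{pair}, every $q\in\Q(u^j)$ has $q([j])\ge f_p([j])$. By upper hemicontinuity, we can choose $\varepsilon_1,\varepsilon_2,\ldots$ successively so small that every $q\in\Q(u^j)$ has $q([i])>f_p([i])-\eta$ for all $i\le j$. For $j=N$, these inequalities also hold for $F(d)$ when $d\in D$ is close to $u^N$. Letting $\eta\to0$ gives a cluster point $q^*$ of $F$ at $p$, with $q^*\in\Q(p)$ and $q^*([j])=f_p([j])$ for all $j$.

If $c_1\ge\cdots\ge c_N$ and $q\in\mathcal B(p)$, then
\[
c\cdot q=\sum_{j<N}(c_j-c_{j+1})\,q([j])\le c\cdot q^*.
\]
So $\mathcal B(p)$ lies in the convex hull of the points $q^*$ obtained from the $N!$ orderings. All cluster points lie in the convex set $\Q(p)$, and $\Q(p)\subseteq\mathcal B(p)$. This proves (ii), and shows that $\Q(p)=\mathcal B(p)$.

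\medskip\noindent
(iii) Let $p_n\to p$ and $q_n\in\Q_n(p_n)$. Given $S$, take $d\in D$ with $d>p$ on $S$ and $d<p$ off $S$, coordinate by coordinate. For large $n$, \eqref{pair} gives $q_n(S)\le q_n(d)(S)$, and so $\limsup q_n(S)\le F(d)(S)$. Letting $d\to p$ gives $\limsup q_n(S)\le f_p(S)$. Since the $q_n$ are balanced, they are bounded, and all their cluster points lie in $\mathcal B(p)=\Q(p)$.\done

\subsection{Proof of Theorem \ref{thm:untaxed}}\label{app:untaxed}

Normalize an untaxed firm's payoffs so that $a_e=1$. Its greedy correspondence is the subdifferential of the convex function $\kappa\max_B\sum_{e\in B}w_e(p)-\bar q\cdot p$. Call any such function, plus a constant, a {\em greedy profit function}.

Suppose $\Q=\partial\Phi$ with $\Phi(0)=0$. Then $\Phi$ is submodular \cite[Theorem 3]{GSV}, and balance gives $\Phi(p+t\one)=\Phi(p)$. For $\delta>0$ and a positive integer $K$, let $H(x)=\Phi(\delta x)$ on $\{0,\ldots,K\}^N$. This function is submodular and vanishes at $0$ and $K\one$. Define
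\[
\Psi(p)=\frac1{\delta K}\int_\R H(x(p,t))\,dt,\qquad x_z(p,t)=\#\{k\in[K]:p_z-\delta k\ge t\}.
\]
Suppose first that $H$ is rational-valued. Apply Lemma \ref{lem:matroid}, and let the contracts in block $(z,k)$ supply good $z$ and pay $p_z-\delta k$. An optimal basis takes from each block the increment of the rank. Summing by parts, its payoff is
\[
\frac1\rho\int_\R H(x(p,t))\,dt+C\sum_{z,k}(p_z-\delta k).
\]
So $\Psi$ is a greedy profit function, with $\kappa=\rho/(\delta K)$ and $\bar q_z=\kappa CK$. In general, the submodular functions that vanish at $0$ and $K\one$ form a rational polyhedral cone, in which rational points are dense. Thus $\Psi$ is always a pointwise limit of greedy profit functions.

Now let $p=\delta y$ with $y\in\mathbb Z^N$, and let $R=\max_z|y_z|$. Writing $\langle\cdot\rangle$ for coordinatewise truncation to $[0,K]$, we have
\[
\Psi(p)=\frac1K\sum_{s\in\mathbb Z}\Phi(\delta\langle y+s\one\rangle).
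\]
The terms with $R\le s\le K-R$ equal $\Phi(p)$. Those with $s\le-R$ or $s\ge K+R$ vanish. For $K\ge2R$ there are at most $4R$ other terms, each bounded by the maximum of $|\Phi|$ on $[0,2\delta R]^N$. Hence $\Psi(p)\to\Phi(p)$ as $K\to\infty$.

Taking $\delta=2^{-n}$, we obtain a greedy profit function $\Psi_n$ that is within $1/n$ of $\Phi$ on $2^{-n}\mathbb Z^N\cap[-n,n]^N$. Convex functions that converge on a dense set converge uniformly on compact sets, and their subdifferentials then converge in the sense of Definition \ref{def:limit} (Rockafellar \cite[Theorems 10.8 and 24.5]{Rockafellar}). So $\Q$ is the limit of the $\partial\Psi_n$.

Conversely, let $\Q$ be the limit of $\partial\Psi_n$, with $\Psi_n$ convex and $\Psi_n(0)=0$. The subgradient inequalities at $0$ and $p$ show that $\Psi_n(p)$ is bounded for each $p$. A subsequence therefore converges to a convex function $\Phi$ \cite[Theorem 10.9]{Rockafellar}. We have $\Q(d)\subseteq\partial\Phi(d)$ wherever $\Q$ is point-valued, and hence everywhere by Lemma \ref{lem:regular}. Thus $\Q=\{\nabla\Phi\}$ wherever $\Phi$ is differentiable. Since $\partial\Phi(p)$ is the convex hull of limits of gradients \cite[Theorem 25.6]{Rockafellar}, we also have $\partial\Phi\subseteq\Q$.\done

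\subsection{Proof of Theorem \ref{thm:cuts}}\label{app:cuts}

For a function $f$ on the arcs of a network, let $\dv f$ be its vector of net outflows. A balanced function with weak gross substitutes on a grid extends to a continuous function on $\R^N$ with the same properties. We truncate each price to the range of the grid and interpolate multilinearly.

\paragraph{Necessity.}
By Property \ref{pty:dense}, we may assume that the prices lie in the product set of Lemma \ref{lem:regular}(i). Restricting to the grid they span and interpolating, we may assume that the sample is generated by a balanced function $F$ on $\R^N$ with weak gross substitutes.

Let $g$ be the cut function of $(V,c)$. For each good $z$, let $\pi_z\in\R^V$ minimize $\sum_{u,v}c_{uv}(\pi^u_z-\pi^v_z)^+$ subject to $\pi_z=p_z$ on $\Omega$. The optimality conditions give numbers $f^z_{uv}\in[0,c_{uv}]$ such that $f^z_{uv}=c_{uv}$ if $\pi^u_z>\pi^v_z$, $f^z_{uv}=0$ if $\pi_z^u<\pi_z^v$, and $\dv f^z$ vanishes off $\Omega$. For every $X\subseteq V$,
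\[
(\dv f^z)(X\cap\Omega)=(\dv f^z)(X)\le\cut(X),
\]
with equality when $X$ is an upper level set of $\pi_z$. So $\dv f^z$ agrees with $g$ on the top sets of $p_z$, and its restriction to $\Omega$ is $\lambda^g(p_z)$. Writing $\pi^u=(\pi^u_z)_{z\in[N]}$, we get
\[
\sum_z\lambda^g(p_z)\cdot q_z=\sum_{u,v}\sum_zf^z_{uv}\big(F_z(\pi^u)-F_z(\pi^v)\big).
\]
For fixed $u$ and $v$, the vector $(f^z_{uv})_{z\in[N]}$ is a nonnegative combination of indicators of sets $S$ with $\pi^u\ge\pi^v$ on $S$ and $\pi^u\le\pi^v$ off $S$. Each inner sum is therefore nonnegative by Property \ref{pty:pair}.

\paragraph{Sufficiency.}
Fix the prices of the sample and let $\Gamma$ be the grid they span. The quantity arrays generated by continuous point-valued substitutes systems form a polyhedral cone $\mathcal C$, since they are the restrictions of balanced functions with weak gross substitutes on $\Gamma$. If the sample is not in $\mathcal C$, some linear function is negative at the sample and nonnegative on $\mathcal C$. The following lemma, together with balance, then shows that the sample violates the law of a cut function.

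\begin{lemma}\label{lem:dual}
If $\lambda_1,\ldots,\lambda_N\in\R^\Omega$ satisfy $\sum_z\lambda_z\cdot q_z\ge0$ for all $q\in\mathcal C$, then there is a cut function $g$ with $\lambda_z=\lambda_1+\lambda^g(p_z)$ for all $z$.
\end{lemma}

\paragraph{Proof}
Identify $\omega$ with $p^\omega\in\Gamma$, and extend each $\lambda_z$ by zero to $\Gamma$. Draw an arc $uv$ of {\em direction} $y$ when $v$ is obtained from $u$ by lowering coordinate $y$ by one grid step. Weak gross substitutes says that $F_z(v)\ge F_z(u)$ on all arcs of direction other than $z$. By Farkas' lemma, there are $\nu\in\R^\Gamma$ and nonnegative functions $a^z$ on the arcs, with $a^z=0$ on arcs of direction $z$, such that $\lambda_z=\nu-\dv a^z$. Thus $\lambda_z-\lambda_1=\dv(a^1-a^z)$.

For each arc $uv$, set $c_{uv}=a^1_{uv}$ and $c_{vu}=\max_za^z_{uv}-a^1_{uv}$, and let all other capacities be zero. Since $-c_{vu}\le a^1_{uv}-a^z_{uv}\le c_{uv}$, every $X\subseteq\Gamma$ satisfies
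\[
(\lambda_z-\lambda_1)(X\cap\Omega)\le\cut(X).
\]
Equality holds for $X=\{u:u_z\ge t\}$, because the only arcs crossing its boundary leave $X$ and have direction $z$. So the cut function $g$ of $(\Gamma,c)$ agrees with $\lambda_z-\lambda_1$ on the top sets of $p_z$.\done

\subsection{Proof of Lemma \ref{lem:chains}}\label{app:chains}

Let $A_i$, $B_j$ and $C_k$ be the top sets of sizes $i$, $j$ and $k$ of the three rankings. Label $\Omega=[n]$ so that $C_k=[k]$, and let $i_k$ and $j_k$ be the positions of observation $k$ in the first two rankings. Define
\begin{eqnarray*}
\rho_k(i,j)&=&g\big((A_i\cup B_j)\cap C_k\big),\qquad 0\le i,j,k\le n,\\
w_k(i,j)&=&\rho_k(i,j-1)+\rho_k(i-1,j)-\rho_k(i,j)-\rho_k(i-1,j-1),
\end{eqnarray*}
the latter for cells $(i,j)\in[n]^2$. Since $g$ is submodular and nondecreasing, $w_k\ge0$. Since $\rho_k(i,n)=g(C_k)$ for all $i$, telescoping gives
\begin{equation}\label{column}
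\sum_{j'>j}w_k(i,j')=\rho_k(i,j)-\rho_k(i-1,j).
\end{equation}
In particular, $w_k$ has total mass $g(C_k)$.

\paragraph{The network.}
For each layer $k\in[n]$ and cell $x\in[n]^2$, create a node $(k,x)$ with capacity $w_k(x)$. Draw arcs of unlimited capacity from observation $k$ to $(k,x)$ if $x\le(i_k,j_k)$, from $(k-1,x')$ to $(k,x)$ if $k\ge2$ and $x\le x'$, and from every $(n,x)$ to $o$. Splitting each node into an arc, and replacing unlimited capacities by large ones, gives a cut function $\gamma$ on $\Omega\cup\{o\}$. No arc enters $\Omega$. So by the max-flow min-cut theorem, $\gamma(S)$ is the maximum flow from $S$ to $o$ for every $S\subseteq\Omega$.

\paragraph{Upper bounds.}
Flow from $A_i$ reaches only cells whose first coordinate is at most $i$. By \eqref{column}, these cells have total capacity $\rho_n(i,0)=g(A_i)$ in the last layer. So $\gamma(A_i)\le g(A_i)$, and symmetrically $\gamma(B_j)\le g(B_j)$. Flow from $C_k$ must cross layer $k$, so $\gamma(C_k)\le g(C_k)$.

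\paragraph{Lower bounds for the first two rankings.}
Fix an observation $k$ and let $i=i_k$. For $l\ge k$, put $\tau_l(j)=\rho_l(i,j)-\rho_l(i-1,j)$. This is zero for $j\ge j_k$. For $j<j_k$, it is the increment of $g$ from adding $k$ to $(A_{i-1}\cup B_j)\cap C_l$. Hence $\tau_l(j)$ is nonincreasing in both $l$ and $j$, and
\[
\tau_l(0)\ge\tau_n(0)=g(A_i)-g(A_{i-1}).
\]
Index the units of flow leaving $k$ by $s\in(0,\tau_n(0)]$. In layer $l\ge k$, route unit $s$ through the cell $(i,j)$ with $\tau_l(j)<s\le\tau_l(j-1)$. This $j$ lies in $[j_k]$ and is nonincreasing in $l$, so the route is a path to $o$. The flow through $(l,(i,j))$ is at most $\tau_l(j-1)-\tau_l(j)=w_l(i,j)$. Different observations use different values of $i$, so all these flows are feasible together. Thus $\gamma(A_i)\ge g(A_i)$ for all $i$. Symmetrically, $\gamma(B_j)\ge g(B_j)$ for all $j$.

\paragraph{Lower bound for the third ranking.}
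Let $\beta_k=g(C_k)-g(C_{k-1})$. It suffices to show for each $k$ that the supplies $w_{k-1}$ in layer $k-1$, together with a supply $\beta_k$ at observation $k$, can be shipped so as to fill layer $k$ exactly. Concatenating these shipments gives a feasible flow in which each observation $k$ sends $\beta_k$, and so $\gamma(C_k)\ge g(C_k)$.

Total supply equals total demand, and shipments may move to any lower cell. By Gale's supply-demand theorem \cite{Gale}, we need only check that
\begin{equation}\label{hall}
w_k(U)-w_{k-1}(U)\le\beta_k\one_{\{(i_k,j_k)\in U\}}
\end{equation}
for every upward closed set of cells $U$. Write $U=\{(i,j):j>h_i\}$ with $n\ge h_1\ge\cdots\ge h_n\ge0$.

Let $d(i,j)$ be the increment of $g$ from adding $k$ to $(A_i\cup B_j)\cap C_{k-1}$. It is nonincreasing in $i$ and $j$, and $d(n,j)=\beta_k$. The difference $\Delta=\rho_k-\rho_{k-1}$ equals $d(i,j)$ if $i\ge i_k$ or $j\ge j_k$, and is zero otherwise. By \eqref{column}, the left side of \eqref{hall} is
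\[
\sum_{i=1}^n\big(\Delta(i,h_i)-\Delta(i-1,h_i)\big).
\]
Each term with $i\ne i_k$ is either zero or $d(i,h_i)-d(i-1,h_i)$, and so is nonpositive. If $(i_k,j_k)\notin U$, then $h_{i_k}\ge j_k$, and the term with $i=i_k$ is nonpositive too. If $(i_k,j_k)\in U$, the terms with $i\ge i_k$ add up to
\[
d(n,h_n)+\sum_{i=i_k}^{n-1}\big(d(i,h_i)-d(i,h_{i+1})\big)\le\beta_k.
\]
This proves \eqref{hall}.\done

\subsection{Cut Functions Satisfy Ingleton's Inequality}\label{app:ingleton}

We follow the method of \cite{ZCJ}. Define a map $\phi$ from subsets of $\{12,13,14,23,24\}$ to subsets of $\{1,2,34,123,124\}$. It sends the empty set to the empty set and the full set to the full set, and otherwise is given by the following table.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$J$ & $\phi(J)$\\
\hline\hline
$\{14\}$ or $\{24\}$ & $\{124\}$\\
other singletons & $\{123\}$\\
\hline
$\{13,23\}$ & $\{34,123\}$\\
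$\{14,24\}$ & $\{34,124\}$\\
other pairs & $\{123,124\}$\\
\hline
$\{12,13,14\}$ & $\{1,123,124\}$\\
$\{12,23,24\}$ & $\{2,123,124\}$\\
other triples & $\{34,123,124\}$\\
\hline
quadruples containing $\{12,23,24\}$ & $\{2,34,123,124\}$\\
other quadruples & $\{1,34,123,124\}$\\
\hline
\end{tabular}
\end{center}
This map preserves cardinality and inclusion, so
\[
|\phi(J)\setminus\phi(J')|\le|\phi(J)\setminus\phi(J\cap J')|=|J\setminus J'|.
\]
For each set $S$ on the left of \eqref{ingleton}, let $X_S$ attain the minimum defining $g(S)$. For $v\in V$, let $J_v=\{S:v\in X_S\}$. For each set $S'$ on the right, let $Y_{S'}=\{v:S'\in\phi(J_v)\}$. The table gives $Y_{S'}\cap\Omega=S'$. Therefore
\[
\sum_{S'}g(S')\le\sum_{u,v}c_{uv}|\phi(J_u)\setminus\phi(J_v)|\le\sum_{u,v}c_{uv}|J_u\setminus J_v|=\sum_Sg(S),
\]
which is \eqref{ingleton}.\done

\end{document}
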